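\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Diffusion in porous media with hysteresis\\ and the sharp law of front propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
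We determine the asymptotic position of the moisture front for $p$-Laplacian diffusion with Preisach hysteresis. In a homogeneous medium with $p>3$, nonnegative solutions converge to a self-similar solution, and the front radius is asymptotic to a multiple of $t^\beta$. The exponent $\beta$ depends only on $p$ and the dimension, and it is strictly smaller than the Barenblatt exponent. For inhomogeneous media with saturation-dependent permeability, we prove an upper bound which is also below the Barenblatt rate, and we show that the speed of propagation is infinite for $p\le3$.
\end{abstract}

\section*{Introduction}

The spreading of supports is well understood for degenerate diffusion equations without memory, see \cite{ads,vazquez}. Much less is known when the moisture content depends on the history of the pressure. We consider the model
\begin{equation}\label{pde}
\theta_t=\dive\big(\kappa(x,\theta)|\nabla u|^{p-2}\nabla u\big),\qquad \theta=G[u],
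\end{equation}
in $N$ space dimensions, where $u$ is the pressure, $\theta$ the saturation, $\kappa$ the permeability, and $G$ a Preisach operator.

Gavioli and Krej\v c\'{\i} \cite{gk} proved by comparison with traveling waves that, for $p>3$, a solution with data supported in the ball $B_{R_0}$ vanishes outside the ball of radius $R_0+Ct^{1/p}$. They assume that $\kappa$ is constant, that $G$ is independent of $x$ and convexifiable, and that the data satisfy a compatibility condition. By analogy with the equation $(|u|u)_t=\Delta_pu$, they also argue that $p>3$ should be necessary. We know of no later improvement; the subsequent paper \cite{dgkz} adds gravity, but omits hysteresis.

Here we find the true rate. Put
\begin{equation}\label{beta}
\beta(\gamma)=\frac1{p+\gamma(p-3)},\qquad \bar\gamma=N-\frac{(N-p)^+}{p-1}.
\end{equation}
The exponent of \cite{gk} is $\beta(0)$, and the Barenblatt exponent of $(|u|u)_t=\Delta_pu$ is $\beta(N/2)$. We show that in a homogeneous medium whose Preisach density is Dini continuous at the origin, the front is asymptotically a sphere of radius $\mathrm{const}\cdot t^{\beta(\gamma)}$, with a universal number $\gamma=\gamma(N,p)\in(N/2,\bar\gamma)$. For general coefficients we obtain an upper bound with some $\gamma>N/2$, and we prove that the condition $p>3$ is indeed necessary.

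The front is slow because moisture is trapped behind it. If the Preisach density equals $1$, then raising the pressure from $0$ to $m$ stores the amount $m^2/2$, and lowering it back to $0$ releases only one half of it. The mobile mass is therefore not conserved, and $\gamma$ is given by a nonlinear eigenvalue problem. Such anomalous exponents are known for elasto-plastic filtration, see Barenblatt and Sivashinskii \cite{bs}, Kamin, Peletier, and V\'azquez \cite{kpv}, Hulshof and V\'azquez \cite{hv}, and Armstrong and Trokhimtchouk \cite{at}. These works are the model for our shooting argument and for the use of extremal self-similar bounds. In them, the storage coefficient depends on the sign of $u_t$ but has no memory. In \eqref{pde} it depends on past extrema of $u$ and vanishes at turning points, and the self-similar solution carries a singular memory which no bounded solution has. The barriers which overcome these difficulties are the main new tool.

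The problem and the results are stated in Section~\ref{stat}. Section~\ref{disc} deals with existence and comparison, and Section~\ref{prop} with the speed of propagation for general coefficients. We construct the self-similar profile in Section~\ref{self} and the barriers in Section~\ref{barr}. The asymptotic law is proved in Section~\ref{asym}.

\section{Statement of the problem}\label{stat}

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain. As in \cite{gk}, a parameter $\omega\in[0,1]$ selects the boundary condition. We put $X_0=W_0^{1,p}(\Omega)\cap L^\infty(\Omega)$, $b_0=0$, and $X_\omega=W^{1,p}(\Omega)\cap L^\infty(\Omega)$, $b_\omega=(1-\omega)/\omega$ for $\omega>0$. The weak form of \eqref{pde} reads
\begin{equation}\label{weak}
\int_\Omega\big(\theta_t\phi+\kappa(x,\theta)|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\big)\dd x+b_\omega\int_{\partial\Omega}u\phi\dd s=0\qquad\forall\phi\in X_\omega .
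\end{equation}
The \emph{plays} $\xi^r$, $r>0$, with input $u$ and initial memory $\lambda$ are defined by
\begin{equation}\label{play}
|u-\xi^r|\le r,\qquad \xi^r_t\,(u-\xi^r)=r|\xi^r_t|\ \text{ a.e.},\qquad \xi^r(x,0)=\lambda(x,r),
\end{equation}
and the Preisach operator with density $\rho$ is
\begin{equation}\label{prei}
G[u](x,t)=\bar G(x)+\int_0^\infty\!\!\int_0^{\xi^r(x,t)}\rho(x,r,v)\dd v\dd r .
\end{equation}
Thus $u=\xi^r+r\sign\xi^r_t$ wherever $\xi^r_t\ne0$, and $G[u]_t=\int_0^\infty\rho(x,r,\xi^r)\xi_t^r\dd r$. We use the following standard facts, see \cite{book,vis}. The play preserves the order of inputs and initial memories, and it is nonexpansive in the supremum norm. If $u$ is monotone in $[s,t]$, then
\begin{equation}\label{mono}
\xi^r(t)=\max\{u(t)-r,\min\{u(t)+r,\xi^r(s)\}\}.
\end{equation}
The bound $\xi^r\le(m-r)^+$ persists as long as $u\le m$, and symmetrically from below.

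\begin{hypothesis}\label{h1}
Let $p\ge2$. The functions $\kappa,\rho,\bar G$ are Borel measurable and defined for all $x\in\R^N$, $\bar G$ is bounded, and
$0<\kappa_*\le\kappa\le\kappa^*$, $0<\rho_0\le\rho\le\rho_1$.
The memory $\lambda$ is Lipschitz continuous, $|\lambda_r|\le1$, and $\lambda(x,r)=0$ if $r\ge\Lambda$ or $|x|\ge R_0$, where $\overline{B_{R_0}}\subset\Omega$. We put $u_0=\lambda(\cdot,0)$.
\end{hypothesis}

\begin{definition}\label{dsol}
A \emph{solution} is a function $u\in L^p(0,T;W^{1,p}(\Omega))$, continuous in $t$ for a.e.\ $x$, such that $|u|\le\Lambda$, $\xi^r_t\in L^1(\Omega\times(0,\Lambda)\times(0,T))$, and for a.e.\ $t$ we have $u(t)\in X_\omega$ and \eqref{weak} with $\theta=G[u]$. A solution in $\R^N\times(0,\infty)$ is defined in the same way, without the boundary term and with bounded support on bounded time intervals.
\end{definition}

Since $|\xi^r|\le(\Lambda-r)^+$, only the values of $\rho$ for $r+|v|\le\Lambda$ matter. Hence the global lower bound for $\rho$ is no restriction. The solutions constructed in \cite{gk}, where $\kappa$ may depend on $\theta$, satisfy Definition~\ref{dsol}, because $|\xi^r_t|\le|u_t|$. As we do not ask for $u_t\in L^1$, we can drop convexity and compatibility when $\kappa=\kappa(x)$.

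\begin{theorem}\label{t1}
Let Hypothesis~\ref{h1} hold with $\kappa=\kappa(x)$. Then there is a unique solution for every $T>0$.
\end{theorem}

\begin{theorem}\label{t2}
Let Hypothesis~\ref{h1} hold, and let $u$ be any solution.
\begin{itemize}
\item[\rm(i)] Let $p>3$. There are $\gamma_1>N/2$ depending only on $N,p,\kappa_*,\kappa^*,\rho_0,\rho_1$, and $C>0$ depending also on $\Lambda,R_0$, such that $u(\cdot,t)$ vanishes outside the ball of radius
\[
R(t)=R_0+C\min\{t^{1/p},t^{\beta(\gamma_1)}\}
\]
as long as $B_{R(t)}\subset\Omega$. If $\kappa=\kappa(x)$, then during this time $u$ is independent of $\omega$, and it extends to a unique solution in $\R^N\times(0,\infty)$.
\item[\rm(ii)] Let $2\le p\le3$, $\lambda\ge0$, and $u_0\not\equiv0$. Then $u>0$ a.e.\ in $\Omega\times(0,t_0)$ for some $t_0>0$.
\end{itemize}
\end{theorem}

To describe the asymptotics, let $\kappa=\rho=1$ for a moment. A point which is wetted from the state $\lambda=0$ follows the curve $\theta=\bar G+u^2/2$. After reaching the pressure $m$, it dries along $\theta=\bar G+m^2/2-(m-u)^2/4$. For $\beta=\beta(\gamma)$ and $a>0$ we look for solutions of the form
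\begin{equation}\label{Ua}
U_a(x,t)=\mu_a(t)f\Big(\frac{|x|}{L_a(t)}\Big),\qquad L_a(t)=\Big(\frac{a^{p-3}t}{\beta}\Big)^{\beta},\qquad \mu_a=aL_a^{-\gamma}.
\end{equation}
This leads to the following problem, in which $h(z)=z^\gamma f(z)$ and $F(z)=z^{N-1}|f'(z)|^{p-1}$.

\begin{definition}\label{dprof}
A \emph{profile with exponent $\gamma$} is a function $f\in C^1(0,\infty)$ such that $f'<0$ in $(0,1)$, $f=0$ in $[1,\infty)$, $F(0+)=0$, and, for some $z_*\in(0,1)$ and $A=h(z_*)$,
\begin{align}
&h'<0,\quad F'=z^{N-2\gamma}hh'&&\text{in }(z_*,1),\label{out}\\
&h'>0,\quad F'=\tfrac12z^{N-2\gamma}(A-h)h'&&\text{in }(0,z_*).\label{inn}
\end{align}
\end{definition}

\begin{hypothesis}\label{h2}
The permeability is constant, and $\rho=\rho(r,v)$ is continuous at $(0,0)$. Rescaling $\theta$ and $t$, we assume $\kappa=\rho(0,0)=1$. We put
$\varpi_0(m)=\sup\{|\log\rho(r,v)|:r+|v|\le m\}$.
\end{hypothesis}

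Our main result is the following.

\begin{theorem}\label{t3}
Let $p>3$. There is exactly one $\gamma=\gamma(N,p)\in(N/2,\bar\gamma)$ which admits a profile. The profile is unique, and it is bounded if and only if $\gamma<p$. Put $\beta=\beta(\gamma)$. Let Hypotheses~\ref{h1} and \ref{h2} hold, and let $u$ be the solution in $\R^N\times(0,\infty)$.
\begin{itemize}
\item[\rm(i)] For every $\ve>0$ and all large $t$, we have $u(x,t)=0$ for $|x|>t^{\beta+\ve}$. If $\lambda\ge0$ and $u_0\not\equiv0$, then also $u(x,t)>0$ for $|x|<t^{\beta-\ve}$.
\item[\rm(ii)] Assume moreover that $\int_0^1\varpi_0(m)\dd m/m<\infty$. Then $u(x,t)=0$ for $|x|>Ct^\beta$, $t\ge1$. If $\lambda\ge0$ and $u_0\not\equiv0$, then there is $a>0$ such that, for every $\ve>0$ and all large $t$,
\[
B_{(1-\ve)L_a(t)}\subset\{u(\cdot,t)>0\}\subset B_{(1+\ve)L_a(t)}
\]
up to null sets, and
\[
\lim_{t\to\infty}\ t^{\gamma\beta}\esssup_{|x|\ge\ve t^\beta}|u(x,t)-U_a(x,t)|=0 .
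\]
If $\gamma<p$, in particular if $N\le p$, the last formula holds also for $\ve=0$.
\end{itemize}
\end{theorem}

The integral condition holds whenever $\rho$ is H\"older continuous at the origin. For $N=3$ and $p=4$, for example, we get $1/7<\beta<2/11$ in place of the exponent $1/4$ of \cite{gk}. We have no closed formula for $\gamma$, and for nonconstant $\kappa$ we prove only the upper bound of Theorem~\ref{t2}.

Below, $c$ and $C$ denote positive constants which may change from line to line, and inequalities between functions of $x$ hold almost everywhere.

\section{Time discretization and comparison}\label{disc}

The first lemma is Hilpert's argument \cite{hilp}. We repeat it to show that it needs no time derivative of the inputs.

\begin{lemma}\label{comp}
Let $\kappa=\kappa(x)$, let $D\subset\R^N$ be open, and let $w_1,w_2\in L^p(t_1,t_2;W^{1,p}(D))$ be bounded, with plays $\xi_1^r,\xi_2^r$ whose time derivatives are integrable in $(r,t)$ for a.e.\ $x$. Assume that $\mathcal Aw_i:=\dive(\kappa|\nabla w_i|^{p-2}\nabla w_i)\in L^1(D\times(t_1,t_2))$, that
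\[
G[w_1]_t\le\mathcal Aw_1,\qquad G[w_2]_t\ge\mathcal Aw_2,\qquad (w_1-w_2)^+(t)\in W^{1,p}_0(D)\quad\text{a.e.},
\]
and that $\xi_1^r\le\xi_2^r$ at $t=t_1$. Then $\xi_1^r\le\xi_2^r$ and $w_1\le w_2$ for $t\in[t_1,t_2]$.
\end{lemma}

\begin{proof}
Let $H$ be the indicator function of $(0,\infty)$. If $(\xi_1^r)_t>0$ or $(\xi_2^r)_t<0$, then $w_1-w_2\ge\xi_1^r-\xi_2^r$ by \eqref{play}. If $(\xi_1^r)_t<0$ or $(\xi_2^r)_t>0$, the reverse inequality holds. With $\psi_i=\int_0^{\xi_i^r}\rho\dd v$, we thus have
$\partial_t(\psi_1-\psi_2)^+\le(\psi_1-\psi_2)_tH(w_1-w_2)$, so that
\[
\int_0^\infty(\psi_1-\psi_2)^+(t)\dd r\le\int_{t_1}^t(\mathcal Aw_1-\mathcal Aw_2)H(w_1-w_2)\dd s .
\]
The integral of the right-hand side over $D$ is nonpositive, as we see by approximating $H$ with nondecreasing Lipschitz functions. Hence $\xi_1^r\le\xi_2^r$, and we let $r\to0$.
\end{proof}

The same proof works in $\Omega$ for any $\omega$, since the boundary term is monotone. It also works for $\kappa(x,\theta)$ if one of the two functions is zero. This gives the uniqueness in Theorem~\ref{t1}, and shows that for every solution
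\begin{equation}\label{pos}
\lambda\ge0\quad\Longrightarrow\quad u\ge0,\ \ \xi^r\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}]
We use the implicit scheme of \cite{vis,gk}, but estimate the plays instead of $u_t$; the plays serve as state variables also in \cite{ls}. For $\tau=T/n$, put $\xi_0^r=\lambda$ and $\xi_i^r=\max\{u_i-r,\min\{u_i+r,\xi_{i-1}^r\}\}$. Define $\theta_i$ by \eqref{prei}, and let $u_i$ solve \eqref{weak} with $\theta_t$ replaced by $(\theta_i-\theta_{i-1})/\tau$. Here $\theta_i$ is a continuous nondecreasing function of $u_i$, which we continue with slope $1$ for $|u_i|>\Lambda$. Then $u_i$ exists as the minimizer of a coercive convex functional, and the test functions $(\pm u_i-\Lambda)^+$ give $|u_i|\le\Lambda$ by induction.

We test by $u_i-u_{i-1}$ and use the inequality $(\xi_i^r-\xi_{i-1}^r)(u_i-u_{i-1})\ge(\xi_i^r-\xi_{i-1}^r)^2$. For the piecewise linear interpolants $\hat u,\hat\xi,\hat\theta$ we obtain
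\[
\sup_t\|\nabla\hat u(t)\|_{L^p(\Omega)}+\|\hat\xi_t\|_{L^2(\Omega\times(0,\Lambda)\times(0,T))}+\|\hat\theta_t\|_{L^2(\Omega\times(0,T))}\le C .
\]
Averaging $|\hat u-\hat\xi^r|\le r$ over $r\in(0,\delta)$, $\delta\le\Lambda$, we get
\[
|\hat u(x,t)-\hat u(x,s)|\le2\delta+(|t-s|/\delta)^{1/2}\|\hat\xi_t(x)\|_{L^2((0,\Lambda)\times(0,T))}.
\]
Hence the functions $\hat u$ are uniformly approximated in $L^2(\Omega;C[0,T])$ by their interpolants on a fixed time grid, and these are precompact by Rellich's theorem. Along a subsequence, $\hat u\to u$ in $L^2(\Omega;C[0,T])$. By \eqref{mono}, $\xi_i^r$ are the nodal values of the plays of $\hat u$. Therefore $\hat\xi$ and $\hat\theta$, as well as the piecewise constant interpolants $\bar u,\bar\xi$, converge strongly in $L^2$, and $\hat\xi_t,\hat\theta_t$ converge weakly. The relation $\hat\xi^r_t(\bar u-\bar\xi^r)\ge r|\hat\xi^r_t|$ passes to the limit and gives \eqref{play}. Finally, $\iint\hat\theta_t(\bar u-u)\to0$, so that Minty's monotonicity argument yields \eqref{weak}.
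\end{proof}

\section{Bounded speed of propagation}\label{prop}

In this section we prove Theorem~\ref{t2}. We use the following iteration lemma \cite[Lemma~6.1]{giusti}: if $g\ge0$ is bounded on $[s_0,s_1]$, then
\begin{equation}\label{iter}
g(s)\le\tfrac12g(s')+K(s'-s)^{-n}\ \ \forall s<s'\quad\Longrightarrow\quad g(s_0)\le C_nK(s_1-s_0)^{-n}.
\end{equation}
Unless stated otherwise, constants here depend only on $N,p,\kappa_*,\kappa^*,\rho_0,\rho_1$.

\subsection{A local criterion}

The next lemma is an instance of the local energy method \cite{ads,ant}.

\begin{lemma}\label{loc}
Let $p>3$, $B_d(x_0)\subset\Omega\setminus B_{R_0}$, and $\int_{B_d(x_0)}u^2(x,s)\dd x\le\mathfrak m$ for $s\le t$. There is $c>0$ such that
\begin{equation}\label{crit}
t\,\mathfrak m^{(p-3)/2}\le c\,d^{\,p+N(p-3)/2}
\end{equation}
implies $u=0$ in $B_{d/2}(x_0)\times(0,t)$. If these assumptions hold for all $x_0$ with $|x_0|=R$, then $u=0$ in $(\Omega\setminus B_R)\times(0,t)$.
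\end{lemma}

\begin{proof}
By \eqref{play} we have $\theta_tu\ge\mathcal E_t$, where
$\mathcal E=\int_0^\infty\!\int_0^{\xi^r}v\rho\dd v\dd r$. Since $|\xi^r|\ge|u|-r$, we have $\mathcal E\ge\rho_0|u|^3/6$, and $\mathcal E(x,0)=0$ outside $B_{R_0}$. Testing by $u\varphi^p$ with a cutoff function $\varphi$ supported in $B_d(x_0)$, we get
\[
\sup_{s\le t}\int|u|^3\varphi^p\dd x+\int_0^t\!\!\int|\nabla u|^p\varphi^p\dd x\dd s\le C\int_0^t\!\!\int|u|^p|\nabla\varphi|^p\dd x\dd s .
\]
The substitution $(t/d^p)^{1/(p-3)}u(x_0+d\,x,ts)$ preserves this inequality and reduces the claim to $x_0=0$, $d=t=1$, and small $\mathfrak m$.

Let $I(\varrho)=\int_0^1\!\int_{B_\varrho}|u|^p$, let $\varphi$ be a cutoff between $B_\varrho$ and $B_{\varrho'}$, and put $w=u\varphi^{p/3}$, $J=(\varrho'-\varrho)^{-p}I(\varrho')$. Then $\sup_s\int|w|^3+\iint|\nabla w|^p\le CJ$. For $q=2,3$, the Gagliardo--Nirenberg inequality gives
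\[
I(\varrho)\le CJ^{b_q}\sup_s\|w(s)\|_{L^q}^{p(1-b_q)}\qquad\text{with some }b_q\in(0,1).
\]
For $q=2$, Young's inequality and \eqref{iter} yield $I(3/4)\le C\mathfrak m^{p/2}$. For $q=3$, we get $I(\varrho)\le CJ^{1+\eta}$ with $\eta=(1-b_3)(p/3-1)>0$. Iterating over the radii $1/2+2^{-j}$, $j\ge2$, we obtain $I(1/2)=0$ if $\mathfrak m$ is small.

For the last assertion, $u$ vanishes near $\partial B_R$, and we test by $u\mathbf 1_{\{|x|>R\}}$.
\end{proof}

\subsection{Trapping and the proof of Theorem~\ref{t2}\,(i)}

Put $M(x)=\max_{t\le T}|u(x,t)|$ for $|x|\ge R_0$, and $M=\Lambda$ in $B_{R_0}$. Let $j_r(v)=(|v|-r)^+\sign v$. For a nondecreasing function $\phi$ with $\phi(0)=0$ and $|\phi|\le1$, set
\[
E_\phi(t)=\int_\Omega\int_0^\infty\!\!\int_0^{\xi^r}\phi(j_r(v))\rho\dd v\dd r\dd x,\qquad E=E_{\sign}.
\]
The quantity $E$ is the mobile mass. Since $|\xi^r|\le\min\{|u|+r,(M-r)^+\}$, we have
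\begin{equation}\label{EM}
0\le E_\phi\le E\le\rho_1\int_\Omega M|u|\dd x .
\end{equation}
By \eqref{play}, $\xi_t^r\phi(u)\ge\xi_t^r\phi(j_r(\xi^r))$. For $\phi=\sign$, the two sides differ by $|\xi^r_t|$ wherever $|\xi^r|<r$. We test \eqref{weak} by $\phi_k(u)=\max\{-1,\min\{1,u/k\}\}$, first with fixed $k$ and then with $k\to0$. For $s<t$, this gives
\begin{equation}\label{entr}
\kappa_*\int_s^t\!\!\int_{\{|u|<k\}}|\nabla u|^p\le kE(s),\qquad
E(t)+\rho_0\int_s^t\!\!\int_\Omega\int_{\{r:\,|\xi^r|<r\}}|\xi_t^r|\le E(s).
\end{equation}
If $|x|\ge R_0$ and $M/2<r<M$, then $|\xi^r|$ stays below $r$ and attains the value $M-r$. Therefore, for $R\ge R_0$,
\begin{equation}\label{trap}
u=0\text{ in }(\Omega\setminus B_R)\times[0,s]\quad\Longrightarrow\quad S(R):=\int_{\Omega\setminus B_R}M^2\dd x\le\frac8{\rho_0}E(s).
\end{equation}
In particular, $\int_\Omega M^2\le C\Lambda^2R_0^N$. We improve this bound by the hole-filling technique \cite{widman}.

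\begin{lemma}\label{hole}
There is $\delta>0$ such that $\int_{B_{R_1}}M^2|x|^\delta\dd x\le C\Lambda^2R_0^{N+\delta}$ whenever $B_{R_1}\subset\Omega$.
\end{lemma}

\begin{proof}
We may assume $R_1>2R_0$. Fix $q\in(2,p-1)$, let $q'<2$ be its conjugate, and fix $n>0$ with $nq'/(2-q')<N$. For $2R_0\le R\le R_1$ put $\tilde S=\tilde S(R)=\int_{B_R}M^2(|x|/R)^n\dd x$. We claim that
\begin{equation}\label{SS}
S(R)\le C\tilde S(R).
\end{equation}
By Lemma~\ref{loc} with $|x_0|=3R/4$ and $d=R/4$, the solution vanishes outside $B_R$ up to the time $t_R=cR^{p+N(p-3)/2}\tilde S^{-(p-3)/2}$. If $t_R\ge T$, then $S(R)=0$.

Otherwise, let $0\le s<t\le t_R$ and $Q=B_R\times(s,t)$. As in \cite{bg}, Poincar\'e's inequality for $\phi_k(u)$ and \eqref{entr} give $|Q\cap\{|u|>k\}|\le CR^pE(s)k^{1-p}$. Hence
\[
\Big(\frac1{|Q|}\iint_Q|u|^q\Big)^{1/q}\le C\Big(\frac{R^{p-N}E(s)}{t-s}\Big)^{1/(p-1)},\qquad
\Big(\frac1{|B_R|}\int_{B_R}M^{q'}\Big)^{1/q'}\le CR^{-N/2}\tilde S^{1/2},
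\]
where the second estimate is H\"older's inequality. Since $E$ is nonincreasing, averaging \eqref{EM} over $(s,t)$ yields
\[
E(t)^{p-1}\le CR^{p+N(p-3)/2}\,\tilde S^{(p-1)/2}\frac{E(s)}{t-s}=C\tilde S^{p-2}E(s)\frac{t_R}{t-s}.
\]
Young's inequality and \eqref{iter}, with time reversed, give $E(t_R)\le C\tilde S$. Now \eqref{SS} follows from \eqref{trap}.

We multiply \eqref{SS} by $\delta R^{\delta-1}$, $\delta<n$, and integrate over $(2R_0,R_1)$ to get
\[
\int_{B_{R_1}}M^2\big(|x|^\delta-(2R_0)^\delta\big)\dd x\le\frac{C\delta}{n-\delta}\int_{B_{R_1}}M^2|x|^\delta\dd x .
\]
For small $\delta$, the right-hand side can be absorbed.
\end{proof}

Let now $B_{R_0+3d}\subset\Omega$ and $|x_0|=R_0+2d$. By Lemma~\ref{hole} and the bound $|u|\le\Lambda$, we can apply Lemma~\ref{loc} with $\mathfrak m=C\min\{d^N,d^{-\delta}\}$, where $C$ depends also on $\Lambda,R_0$. Condition \eqref{crit} holds if $t\le cd^p$ or $t\le cd^{1/\beta(\gamma_1)}$ with $\gamma_1=(N+\delta)/2$. This proves the bound in Theorem~\ref{t2}\,(i). Extended by zero, $u$ is a solution in every larger domain and for every $\omega$. The remaining assertions of (i) follow from Theorem~\ref{t1} applied in large balls. \qed

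\subsection{Necessity of the condition $p>3$}

We prove Theorem~\ref{t2}\,(ii) with Moser's logarithmic test function. Recall \eqref{pos}, and let $0<\ve<1/2$. By \eqref{play}, $\xi_t^r(u+\ve)^{1-p}\le\xi_t^r(\xi^r+r+\ve)^{1-p}$. Since $0\le\xi^r\le(\Lambda-r)^+$ and $p\le3$, it follows that
\[
\int_0^T\theta_t(u+\ve)^{1-p}\dd t\le\rho_1\int_0^\Lambda s(s+\ve)^{1-p}\dd s\le C|\log\ve| .
\]
Testing by $\varphi^p(u+\ve)^{1-p}$, $0\le\varphi\in C_c^\infty(\Omega)$, and using Young's inequality, we obtain
$\iint\varphi^p|\nabla\log(u+\ve)|^p\le C|\log\ve|$ with $C$ independent of $\ve$. The functions $\log(1+u/\ve)/|\log\ve|$ converge boundedly to $\mathbf 1_{\{u>0\}}$, and their spatial gradients tend to zero locally in $L^p$. Hence, for a.e.\ $t$, either $u(\cdot,t)=0$ or $u(\cdot,t)>0$ a.e.\ in $\Omega$. For small $t$, the first case is excluded by continuity in time. \qed

\section{Self-similar solutions}\label{self}

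From now on, $p>3$. Let $\gamma\in[N/2,\bar\gamma]$ and $X=-zf'/f$, so that $zh'/h=\gamma-X$. Wherever $f,F>0$, we have
\begin{equation}\label{XX}
(p-1)\frac{zX'}X=\frac{zF'}F+(p-1)(X-X_*),\qquad X_*=\frac{N-p}{p-1}<\gamma .
\end{equation}

\subsection{Shooting from the front}

Write $f=w^k$, $k=(p-1)/(p-3)$. The equation in \eqref{out} with $f(1)=F(1)=0$ integrates to $F=\frac12z^Nf^2-(\gamma-\frac N2)\int_z^1s^{N-1}f^2\dd s$, that is,
\begin{equation}\label{ww}
(k|w'|)^{p-1}=\frac z2-\Big(\gamma-\frac N2\Big)z^{1-N}\int_z^1s^{N-1}\Big(\frac{w(s)}{w(z)}\Big)^{2k}\dd s .
\end{equation}
Thus every decreasing solution satisfies $-w'(1-)=g_0:=2^{-1/(p-1)}/k$. Consider \eqref{ww} as a fixed point problem for $g=-w'\in C[1-d,1]$ with $g_0/2\le g\le2g_0$. The quotient $w(s)/w(z)\in[0,1]$ is a Lipschitz function of $g$, uniformly in $d$. For small $d$ we therefore have a contraction, uniformly in $\gamma$. Its fixed point depends continuously on $\gamma$, and $X\to\infty$ as $z\to1$.

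We continue this solution to the left. As long as $X>\gamma$, we have $F'<0$, so that $F$ stays positive. By \eqref{ww}, $f$ and $f'$ stay bounded, whence $X\le Cz$ for $z\le1-d$. Hence $X$ reaches the value $\gamma$ at a first point $z_*>0$. There $F'=0$, and $X'(z_*)>0$ by \eqref{XX}. Consequently, $z_*$ and $A=h(z_*)$ depend continuously on $\gamma$.

For $z<z_*$ we use the equation in \eqref{inn}, on the maximal interval $(z_0,z_*)$ in which $F>0$. As long as $X<\gamma$, we have $h<A$ and $F'>0$, and by \eqref{XX}, $X'>0$ wherever $X>X_*$. It follows that
\begin{equation}\label{gap}
X(z)\le\max\{X(z'),X_*\}<\gamma\qquad\text{for }z_0<z\le z'<z_* .
\end{equation}
In particular, $h<A$ in $(z_0,z_*)$, and either $z_0=0$ or $F(z_0+)=0$. As $F'=\frac12z^{N-1-\gamma}(A-h)(\gamma-X)f$, for fixed $z'$ we have
\begin{equation}\label{Fp}
cz^{N-1-\gamma}f\le F'\le Cz^{N-1-\gamma}f\qquad\text{in }(z_0,z'].
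\end{equation}
Put $Q=F/(z^{N-\gamma}f)$. Integrating \eqref{Fp} over $(z/2,z)$, we get
\begin{equation}\label{Qlow}
Q(z)\ge c_1\qquad\text{if }2z_0\le z\le z' .
\end{equation}
Since $F$ is increasing and $X<\gamma$, we have
$f(sz)\le f(z)\big(1+\gamma\int_s^1\tau^{-(N-1)/(p-1)}\dd\tau\big)$ for $z_0/z<s<1$.
The last factor is integrable against $s^{N-1-\gamma}\dd s$ over $(0,1)$ if $\gamma<\bar\gamma$. Hence
\begin{equation}\label{Qup}
F(z)-F(z_0+)\le C_1z^{N-\gamma}f(z)\qquad\text{if }\gamma<\bar\gamma,\ z_0<z\le z' .
\end{equation}
The constants $c_1,C_1$ are locally uniform in $\gamma$.

\subsection{Choice of the exponent}

We say that $\gamma$ is of \emph{type I} if $z_0>0$, and of \emph{type II} if $z_0=0$ and $F(0+)>0$.

The value $\gamma=N/2$ is of type II, because in this case $F(z_*)=A^2/2$, and $F=A^2/2-(A-h)^2/4\ge A^2/4$ in $(z_0,z_*)$.

The value $\gamma=\bar\gamma$ is of type I. Indeed, if $z_0=0$, then \eqref{Fp} gives
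\begin{equation}\label{fin}
\int_0^{z_*}z^{N-1-\gamma}f\dd z<\infty ,
\end{equation}
which is impossible if $\bar\gamma=N$. If $N>p$, then $\bar\gamma>p$, and \eqref{Qlow} reads $|f'|^{p-1}\ge c_1z^{1-\gamma}f$. Integration gives $f\ge cz^{-(\gamma-p)/(p-2)}=cz^{\gamma-N}$ near $0$, which again contradicts \eqref{fin}.

Both types are relatively open in $[N/2,\bar\gamma]$. For type I, $Q(z)\to0$ as $z\to z_0$. The inequality $Q(z)<c_1$ at one point $z$ persists for nearby exponents, and forces $z_0>z/2$ by \eqref{Qlow}. For type II, \eqref{fin} and the monotonicity of $f$ give $z^{N-\gamma}f\to0$, so that $Q(z)\to\infty$ as $z\to0$. The inequality $Q(z)>C_1$ at one point persists for nearby exponents, and forces $F(z_0+)>0$ by \eqref{Qup}, hence $z_0=0$.

By connectedness, some $\gamma\in(N/2,\bar\gamma)$ is of neither type. This means exactly that $f$ is a profile, and by construction it is the only profile with this exponent. We fix any such $\gamma$; its uniqueness is proved in Subsection~\ref{first}. By \eqref{gap}--\eqref{Qup}, for $z'<z_*<z''<1$ we have
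\begin{equation}\label{prof}
X\le\gamma-c\ \text{ and }\ F\le CzF'\ \text{ in }(0,z'],\qquad X\ge\gamma+c\ \text{ in }[z'',1).
\end{equation}
In particular, $h(0+)=0$. Moreover, $|f'|^{p-1}$ is comparable to $z^{1-\gamma}f$ near $0$, so that $f$ is bounded if and only if $\gamma<p$.

\section{Barriers}\label{barr}

Let Hypothesis~\ref{h2} hold, and write $y=|x|$, $\beta=\beta(\gamma)$. Put $\bar\varpi=\log(\rho_1/\rho_0)$, $\nu=\e^{-2\bar\varpi}$, and
$\varpi(m)=\nu\int_1^\infty k^{-\nu-1}\varpi_0(km)\dd k$. Then
\[
\varpi_0\le\varpi\le\bar\varpi,\qquad \varpi(0+)=0,\qquad 0\le m\varpi'(m)\le\nu\varpi(m),
\]
and $\varpi$ satisfies the Dini condition of Theorem~\ref{t3}\,(ii) if $\varpi_0$ does.

Let $w\ge0$ be an input which is absolutely continuous in time, with plays $\zeta^r\ge0$. The derivative $G[w]_t$ has the sign of $w_t$ or vanishes. Identifying the moving plays by \eqref{play} and \eqref{mono}, we obtain the following bounds almost everywhere.
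\begin{itemize}
\item[(a)] If $w_t>0$, then $G[w]_t\le\e^{\varpi(w)}ww_t$. If moreover $\zeta^r=(w-r)^+$ for all $r$, then $G[w]_t\ge\e^{-\varpi(w)}ww_t$.
\item[(b)] If $w_t<0$ and $\zeta^r\le(m-r)^+$ for all $r$, then $G[w]_t\ge\frac12\e^{\varpi(m)}(m-w)w_t$.
\item[(c)] If $w$ has been nonincreasing since a time at which $w\le m$ and $\zeta^r\ge\min\{w+r,m-r\}$ for all $r$, then $G[w]_t\le\frac12\e^{-\varpi(m)}(m-w)w_t$.
\end{itemize}
In (b) and (c), the relevant plays are those with $r<(m-w)/2$.

\subsection{Modulation of the profile}

The sign $\sigma=+1$ refers to upper barriers, and $\sigma=-1$ to lower ones. Choose $z_\circ<z_*$ with $h(z_\circ)\le\e^{-\bar\varpi}A$, and put $Y_0=f(z_\circ)$. Given $t_1\ge0$ and $a_1,L_1>0$, we solve
\begin{equation}\label{ode}
\frac{\dot L}L=\e^{\sigma\delta}\frac{\mu^{p-3}}{L^p},\qquad
\frac{\dot\mu}\mu=-\gamma\e^{-\sigma\delta}\frac{\mu^{p-3}}{L^p},\qquad\delta=\varpi(Y_0\mu),
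\end{equation}
with $L(t_1)=L_1$ and $\mu(t_1)=a_1L_1^{-\gamma}$. The solution is global, $L\nearrow\infty$, and $\mu\searrow0$. The amplitude $a=\mu L^\gamma$ satisfies
\[
\frac{\dd\log a}{\dd\log(1/\mu)}=\e^{2\sigma\delta}-1,\qquad\frac{\dd}{\dd t}L^{1/\beta}=\frac1\beta\,\e^{\sigma\delta}a^{p-3}.
\]
Since $\sigma(\e^{2\sigma\delta}-1)\ge\nu\delta$, we see that
\begin{equation}\label{amon}
\sigma\log a\quad\text{and}\quad\sigma\log a+\delta\quad\text{are nondecreasing in time.}
\end{equation}
As $\delta\to0$, we have $a=L^{o(1)}$, and hence $L=t^{\beta+o(1)}$. Under the Dini condition, $a(t)$ has a limit $a_\infty\in(0,\infty)$, and
\begin{equation}\label{ainf}
L/L_{a_\infty}\to1,\quad\mu/\mu_{a_\infty}\to1\quad\text{as }t\to\infty,\qquad a_\infty/a_1\to1\quad\text{as }\mu(t_1)\to0 .
\end{equation}

Put $V(y,t)=\mu f(z)$ with $z=y/L$, and let $\bar m=aAy^{-\gamma}$, $P=\mu^{p-2}L^{-p}f(z)|X(z)-\gamma|$. Then $V_t=\mu^{p-2}L^{-p}f\,(\e^{\sigma\delta}X-\e^{-\sigma\delta}\gamma)$, and \eqref{out}--\eqref{inn} give
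\begin{align}
\Delta_pV&=VP,&\sigma V_t&\ge\sigma\e^{\sigma\delta}P&&\text{for }z_*<z<1,\label{Vout}\\
\Delta_pV&=-\tfrac12(\bar m-V)P,&\sigma V_t&\ge-\sigma\e^{-\sigma\delta}P&&\text{for }0<z<z_*.\label{Vinn}
\end{align}

\subsection{Correction in the core}

We now modify the flux in a fixed ball. Let $z_2<z_*$ and $0\le y_2\le z_2L_1$. By \eqref{prof}, there is $B=B(z_2)\ge1$ such that
\[
A\le B(A-h),\qquad(p-1)F\le BzF'\qquad\text{in }(0,z_2].
\]
We require $V_t\le0$ for $0<y<y_2$. This always holds for $\sigma=-1$, and by \eqref{prof} it holds for $\sigma=+1$ if $\mu(t_1)$ is small enough. Let $\chi\ge0$ be a Lipschitz function such that $\sigma\chi'\le0$ and $\chi=1$ for $y\ge y_2$. Near $0$, let $\chi$ be constant, and equal to zero if $\sigma=-1$. The barrier is
\[
W(y,t)=\int_y^\infty\chi(s)|V_y(s,t)|\dd s=\chi(y)V(y,t)+\int_y^\infty\chi'(s)V(s,t)\dd s .
\]
Thus $W=V$ for $y\ge y_2$. For $y<y_2$ we have
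\begin{equation}\label{WV}
\sigma V\le\sigma W\le\sigma\chi V,\qquad\sigma W_t\ge\sigma\chi V_t,\qquad-\sigma\Delta_pW\ge\tfrac\sigma2\chi q\,(\bar m-V)P,
\end{equation}
where $q=\chi^{p-3}(\chi+By\chi')$. The last inequality follows from the identity
\[
\Delta_pW=\chi^{p-2}\Big(\chi+(p-1)y\chi'\frac F{zF'}\Big)\Delta_pV .
\]

Put $y_3=y_2$ if $\sigma=+1$, and $y_3=z_*L_1$ if $\sigma=-1$. The initial memory of the barrier is
\[
\zeta^r(t_1)=\min\{W(t_1)+r,(m_0-r)^+\},
\]
with a function $m_0(y)\ge W(y,t_1)$ which equals $V(y,t_1)$ for $y\ge y_3$. We put $n=m_0y^\gamma/(a_1A)$.

\begin{lemma}\label{lbar}
Assume that for a.e.\ $y<y_3$ with $\chi(y)>0$ we have
\begin{equation}\label{cond}
\begin{aligned}
&\e^{\varpi(m_0)}\max\{n,1+B(n-1)\}\le q\quad\text{and}\quad m_0\ge\chi V(t_1)&&\text{if }\sigma=+1,\\
&\e^{-\varpi(m_0)}\min\{n,1+B(n-1)\}\ge q&&\text{if }\sigma=-1.
\end{aligned}
\end{equation}
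If the plays of $u$ satisfy $\sigma(\zeta^r-\xi^r)\ge0$ at $t=t_1$, then $\sigma(\zeta^r-\xi^r)\ge0$ and $\sigma(W-u)\ge0$ for all $t\ge t_1$.
\end{lemma}

\begin{proof}
We show that $\sigma(G[W]_t-\Delta_pW)\ge0$ a.e. This is trivial for $z>1$.

\emph{The wetting zone $z_*<z<1$.} Here $W=V\le Y_0\mu$, so that $\varpi(V)\le\delta$. For $\sigma=+1$, $V$ has been nondecreasing since $t_1$, and thus $\zeta^r=(V-r)^+$. For both signs, the claim follows from (a) and \eqref{Vout}.

\emph{The drying zone $z<z_*$, $y>y_2$.} By (b), (c), and \eqref{Vinn}, it suffices to find an admissible $m$ in (b) or (c), respectively, such that
\begin{equation}\label{km}
\sigma m\le\sigma\bar m,\qquad\sigma km\le\sigma\bar m,\qquad\text{where }k=\e^{\sigma(\varpi(m)-\delta(t))}.
\end{equation}
Indeed, distinguishing the cases $k\ge1$ and $k\le1$, we then get $\sigma k(m-V)\le\sigma(\bar m-V)$.

For $\sigma=+1$, let $m=V(y,t')=a(t')y^{-\gamma}h(z')$ be the maximum of $V(y,\cdot)$ over $[t_1,t]$, where $z'=y/L(t')$. If $z'\ge z_\circ$, then $\varpi(m)\le\delta(t')$. Otherwise, $h(z')\le\e^{-\bar\varpi}A$. In both cases, $\e^{\varpi(m)}m\le\e^{\delta(t')}a(t')Ay^{-\gamma}$, and \eqref{km} follows from \eqref{amon}.

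For $\sigma=-1$ and $y\ge y_3$, let $t'$ be the time at which $y=z_*L(t')$. After $t'$, $V(y,\cdot)$ decreases. We take $m=V(y,t')=a(t')Ay^{-\gamma}$. Then $\varpi(m)\le\delta(t')$, and \eqref{km} follows again from \eqref{amon}. For $\sigma=-1$ and $y_2<y<y_3$, we take $m=m_0$ and use \eqref{cond} with $q=1$, together with $a\le a_1$.

\emph{The core $y<y_2$.} Where $\chi=0$, we have $W_t\le0$ and $\Delta_pW=0$. Elsewhere, put $\vartheta=V/\bar m\in[0,1-1/B]$. The number $(n-\vartheta)/(1-\vartheta)$ lies between $n$ and $1+B(n-1)$, and $\sigma m_0/\bar m\le\sigma n$ by \eqref{amon}. Hence \eqref{cond} gives
\begin{equation}\label{core}
\sigma\e^{\sigma\varpi(m_0)}(m_0-V)\le\sigma q(\bar m-V).
\end{equation}
For $\sigma=+1$, we have $q>0$, so that $\Delta_pW\le0$ and only the case $W_t<0$ matters. Moreover, $W\le\chi V\le m_0$ for all $t\ge t_1$. By (b), \eqref{WV}, \eqref{Vinn}, and \eqref{core},
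\[
G[W]_t\ge-\tfrac12\e^{\varpi(m_0)}(m_0-V)\chi P\ge-\tfrac12\chi q(\bar m-V)P\ge\Delta_pW .
\]
For $\sigma=-1$, \eqref{core} implies $m_0\ge V\ge W$, and $W_t\le-\chi P$. Then (c) gives the same chain with $\e^{-\varpi(m_0)}$ and with reversed inequalities.

It remains to apply Lemma~\ref{comp}. The radial flux $y^{N-1}|W_y|^{p-1}$ is absolutely continuous and vanishes at $y=0$, so that $\Delta_pW$ is integrable. If $\sigma=-1$ or $f$ is bounded, then $W$ is bounded and belongs to $W^{1,p}(\R^N)$; in the latter case, this follows from $\int_0^1F|f'|<\infty$. We then take $D=\R^N$. Otherwise, on each bounded time interval we have $W>\Lambda$ in a small closed ball, where there is nothing to prove, and we let $D$ be its complement.
\end{proof}

\section{Proof of Theorem~\ref{t3}}\label{asym}

\subsection{Two-sided bounds}\label{first}

Take $\sigma=+1$, $t_1=0$, $y_2=0$, and $a_1,L_1$ so large that $V(\cdot,0)\ge\Lambda$ in $B_{R_0}$. Condition \eqref{cond} is void. Lemma~\ref{lbar}, applied to $u$ and to $-u$ (with the density $\rho(r,-v)$), gives
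\begin{equation}\label{crude}
|u|\le V^\circ,\qquad\xi^r\le\big(a^\circ(t)Ay^{-\gamma}-r\big)^+,
\end{equation}
where $V^\circ$ denotes this barrier and $a^\circ$ its amplitude.

Let now $\lambda\ge0$ and $u_0\not\equiv0$. Then $u_0\ge\lambda_0>0$ in some ball $B_{L_1}(x_0)$, and $\lambda\ge(\lambda_0-r)^+$ there. We take a lower barrier centered at $x_0$, with $t_1=0$, $z_2=z_*/2$, $y_2=z_2L_1$, and $m_0=\lambda_0$ for $y<y_3$. We let $\chi$ rise affinely from $0$ to $1$ in $[y_2/2,y_2]$. If $a_1$ is small, then $W(\cdot,0)\le\lambda_0$, and $n$ is so large for $y\ge y_2/2$ that \eqref{cond} holds. Hence $u\ge W>0$ in $B_{L(t)}(x_0)$.

These two bounds prove part (i) and the first assertion of part (ii). They hold for every $\gamma\in(N/2,\bar\gamma)$ which admits a profile. Applying them to one fixed solution with $\rho\equiv1$ and $\lambda=(u_0-r)^+$, $0\le u_0\not\equiv0$, we see that there is only one such $\gamma$.

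\subsection{Extremal amplitudes}

From now on, assume the Dini condition, $\lambda\ge0$, and $u_0\not\equiv0$. Put $\alpha=\gamma\beta$ and $m_a(x)=aA|x|^{-\gamma}$. Note that $L_a$ and $\mu_a=a^{p\beta}(t/\beta)^{-\alpha}$ increase with $a$, and hence so does $U_a$. We call $b>0$ an \emph{upper level} ($\sigma=+1$) or a \emph{lower level} ($\sigma=-1$) if, for every $Y>0$ and all sufficiently large $t$,
\[
\min\{u,Yt^{-\alpha}\}\le U_b,\qquad\text{or}\qquad u\ge\min\{U_b,Yt^{-\alpha}\},\qquad\text{respectively}.
\]
If $b$ is a level of sign $\sigma$ and $c>0$, then for all large $t_1$ we have
\begin{equation}\label{hist}
\sigma(U_b-u)\ge0\qquad\text{for }|x|\ge ct_1^\beta,\ 0<t\le t_1 .
\end{equation}
Indeed, $t^\alpha U_b$ is bounded in this region, and for bounded $t$ both functions vanish there. The same inequality then holds for the plays. At time $t_1$, the plays of $U_b$ are $(U_b-r)^+$ for $|x|\ge z_*L_b$, and $\min\{U_b+r,(m_b-r)^+\}$ for $|x|<z_*L_b$.

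\begin{lemma}\label{lev}
Let $W$ be a barrier of sign $\sigma$, with any center, such that $\sigma(W-u)\ge0$ for $t\ge t_1$. Then every $b>0$ with $\sigma b>\sigma a_\infty$ is a level of sign $\sigma$.
\end{lemma}

\begin{proof}
By \eqref{ainf}, $\sigma\log(\mu_b/\mu)$ and $\sigma\log(L_b/L)$ have positive limits. Since $f$ is nonincreasing, for each $\eta>0$ and large $t$ we have $\sigma(U_b-W)\ge0$ outside $B_{\eta L_b}$. If $f$ is unbounded, then both $U_b$ and $W$ exceed $Yt^{-\alpha}$ in this ball, provided $\eta$ is small. If $f$ is bounded, then $|W-V|\le C\mu(f(0+)-f(y_2/L))=o(\mu)$. For small $\eta$ and large $t$, both $W/\mu$ and $U_b/\mu_b$ are then as close as we wish to $f(0+)$ in the ball, and $\sigma(U_b-W)\ge0$ there as well.
\end{proof}

Let $a^+$ be the infimum of the upper levels and $a^-$ the supremum of the lower levels. By Subsection~\ref{first} and Lemma~\ref{lev}, $0<a^-\le a^+<\infty$. The next lemma takes the place of a strong comparison principle. It shows that a gap near the turning radius $z_*L_a$ would allow us to improve the extremal level. Near the front, we gain room by a small shift in time, a device familiar from the porous medium equation \cite{vazquez}.

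\begin{lemma}\label{impr}
Let $\sigma=\pm1$ and $a=a^\sigma$. There is no $c_0\in(0,z_*)$ such that, for arbitrarily large $t_1$,
\begin{equation}\label{G}
\sigma\xi^r(x,t_1)\le\sigma\big((1-\sigma c_0)m_a(x)-r\big)^+\qquad\text{for }r>0,\ \Big|\frac{|x|}{L_a(t_1)}-z_*\Big|\le c_0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such a $c_0$ exists. Fix $d\in(0,c_0]$ so that $h\ge(1-c_0/2)A$ in $[z_*-2d,z_*+2d]$. Put $\ell=L_a(t_1)$ and
\begin{gather*}
y_1=(z_*-d)\ell,\qquad y_2=(z_*-d/2)\ell,\qquad z_2=z_*-d/4,\\
L_1=(1+\sigma\ve^2)\ell,\qquad a_1=(1-\sigma\ve^3)a,\qquad b=(1+\sigma\ve^3)a .
\end{gather*}
Then $b$ is a level of sign $\sigma$. We first choose $\ve$ small and then $t_1$ large. The constants $c,C,K_0$ are independent of both, and all functions are evaluated at $t_1$.

Recall that $X\le\gamma$ in $(0,z_*]$. By \eqref{crude} and \eqref{ainf}, there is $K_0\ge1$ such that $\xi^r\le(K_0m_a-r)^+$ and $u\le K_0V$ for $y\le y_1$. Put $K=2\e^{\bar\varpi}BK_0$. Let $\chi$ be affine in $[y_1,y_2]$, and let
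\[
\chi(y)=1+\sigma\ve+\sigma\ve^2\log(y_1/y)\quad\text{for }y_0\le y\le y_1,\qquad\chi(y)=\chi(y_0)\quad\text{for }y\le y_0,
\]
where $y_0$ is defined by $\chi(y_0)=K$ for $\sigma=+1$, and by $\chi(y_0)=0$ for $\sigma=-1$. The ratio $y_0/\ell$ does not depend on $t_1$. Thus \eqref{hist} applies for $y\ge y_0$, and the functions $m_0$ chosen below satisfy $\varpi(m_0)\to0$ uniformly in this region as $t_1\to\infty$.

We need two estimates. First, \eqref{prof} gives $h(y/L_1)\le h(z_2)\min\{1,y/y_1\}^c$ for $y\le y_2$, while $\chi\le(1+\ve)\max\{1,y_1/y\}^{\ve^2}$. Hence
\begin{equation}\label{e1}
\chi V\le(1-c)m_{a_1}\qquad\text{for }y\le y_2 .
\end{equation}
Second, for $y\le y_1$ we have
$\sigma(W-V)\ge\frac\ve2\big(V(y)-V(\frac{y_1+y_2}2)\big)\ge c\ve V(y)$,
and $|V/U_b-1|\le C\ve^2$ because $0\le X\le\gamma$. Hence
\begin{equation}\label{e2}
\sigma(W-U_b)\ge0\qquad\text{for }y\le y_1 .
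\end{equation}
We now define $m_0$ and check both \eqref{cond} and $\sigma(\zeta^r-\xi^r)\ge0$ in four regions.

\emph{Region $y\ge(z_*+d)\ell$.} Here $m_0=W=V=a_1y^{-\gamma}h(y/L_1)$ and $U_b=by^{-\gamma}h(y/L_b)$. We have $\sigma\log(L_1/L_b)\ge\ve^2/2$ and $a_1/b=1+O(\ve^3)$, and $zh'\le-ch$ for $z\ge z_*+d/2$ by \eqref{prof}. Thus $\sigma(V-U_b)\ge0$, and \eqref{hist} orders the plays.

\emph{Region $y_1\le y<(z_*+d)\ell$.} Here $|q-1|\le C\ve$. For $\sigma=+1$, take $m_0=\chi V$. Then $W\ge V\ge(1-c_0)m_a$, so that \eqref{G} orders the plays. For $y<y_2$, we have $n\le1-c$ by \eqref{e1}, and \eqref{cond} follows. For $\sigma=-1$, take $m_0=(1+c_0)m_a$ for $y<y_3$. Since also $V\le(1+c_0)m_a$, \eqref{G} orders the plays in the whole region. For $y<y_3$, we have $n\ge1+c_0/2$, and \eqref{cond} follows.

\emph{Region $y_0\le y<y_1$.} Take $m_0=m_b$. The plays are ordered by \eqref{e2} and \eqref{hist}. We have $n=b/a_1=1+O(\ve^3)$, while $q=\chi^{p-3}(\chi-\sigma B\ve^2)$ satisfies $\sigma(q-1)\ge\ve/2$. Together with \eqref{e1}, this gives \eqref{cond}.

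\emph{Region $y<y_0$.} For $\sigma=-1$, take $m_0=W$. Here $W=W(y_0)\le U_b(y_0)\le Yt_1^{-\alpha}$ with $Y$ independent of $t_1$. As $b$ is a lower level, we get $W\le u$, and hence $\zeta^r=(W-r)^+\le\xi^r$.

For $\sigma=+1$, take $m_0=K_0m_a$. Then $1\le n\le2K_0$ and $q=K^{p-2}\ge K$, so that \eqref{cond} holds by \eqref{e1} and the choice of $K$. To order the plays, it suffices to show that $u\le W$. Where $V\ge2V(y_0)$, we have $W\ge K(V-V(y_0))\ge K_0V\ge u$. At the remaining points, $U_b<Yt_1^{-\alpha}$ with $Y$ independent of $t_1$, and thus $u\le U_b\le W$ by \eqref{e2}.

For large $t_1$, the value $\mu(t_1)$ is small, so that $V_t\le0$ in the core, and Lemma~\ref{lbar} applies. By \eqref{ainf}, $\sigma a_\infty<\sigma a$ if $t_1$ is large enough. Lemma~\ref{lev} now contradicts the extremality of $a$.
\end{proof}

\subsection{Convergence}

We use Aleksandrov's reflection method, as in \cite{vazquez}. Consider a hyperplane at distance at least $R_0$ from the origin, and the half-space beyond it. There the initial memory of $u$ is zero, and that of its mirror image is nonnegative. By Lemma~\ref{comp}, $u$ lies below its mirror image. If $|x'|\ge|x|+2R_0$, then the hyperplane bisecting $x$ and $x'$ is of this kind. By Fubini's theorem, for all $\varrho,t>0$,
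\begin{equation}\label{refl}
\esssup_{|x|>\varrho+2R_0}u(x,t)\le\essinf_{|x|<\varrho}u(x,t).
\end{equation}

Suppose that $a^-<a^+$, and fix $b\in(a^-,a^+)$. Let $\varrho_a=z_*L_a$ be the turning radius of $U_a$, and let $H_a=\mu_af(z_*)$ be the common value of $U_a$ and $m_a$ at this radius. For $a<a'$, the ratios $\varrho_{a'}/\varrho_a$ and $H_{a'}/H_a$ are constants greater than $1$. We claim that, for all large $t$,
\begin{equation}\label{claim}
u(x,t)\le H_b(t)\qquad\text{for }|x|>\varrho_b(t).
\end{equation}
Otherwise, \eqref{refl} gives $u(\cdot,t_1)\ge H_b(t_1)$ for $|x|<\varrho_b(t_1)-2R_0$, at arbitrarily large times $t_1$. Since $\xi^r\ge(u-r)^+$, this implies \eqref{G} for $\sigma=-1$ and small $c_0$, contrary to Lemma~\ref{impr}.

Choose $\vartheta\in(0,1)$ such that $H_b(\vartheta t)<H_{a^+}(t)$. Let $t_1$ be large, and let $x$ belong to the annulus in \eqref{G} with $a=a^+$ and small $c_0$. For $\vartheta t_1\le t\le t_1$, \eqref{claim} gives
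\[
u(x,t)\le H_b(\vartheta t_1)\le(1-c_0)m_{a^+}(x).
\]
For $t\le\vartheta t_1$, we use \eqref{hist} with an upper level $b'$ close to $a^+$. Then $|x|/L_{b'}(t)\ge z_*\vartheta^{-\beta/2}$, and therefore
\[
u(x,t)\le\frac{b'}{a^+}\,\frac{h(z_*\vartheta^{-\beta/2})}{A}\,m_{a^+}(x)\le(1-c_0)m_{a^+}(x),
\]
provided $b'-a^+$ and $c_0$ are small enough. Hence \eqref{G} holds for $\sigma=+1$, which again contradicts Lemma~\ref{impr}.

We conclude that $a^-=a^+=:a$. Let $0<b_1<a<b_2$ and $\ve>0$. For large $t$, we then have $U_{b_1}\le u\le U_{b_2}$ for $|x|\ge\ve t^\beta$, and for all $x$ if $f$ is bounded. Moreover, $u\ge\min\{U_{b_1},t^{-\alpha}\}>0$ in $B_{L_{b_1}(t)}$. Letting $b_1,b_2\to a$, we obtain the remaining assertions of Theorem~\ref{t3}\,(ii). \qed

\begin{thebibliography}{99}
\small
\bibitem{ant} D. Andreucci, A. F. Tedeev, Finite speed of propagation for the thin-film equation and other higher-order parabolic equations with general nonlinearity. \emph{Interfaces Free Bound.} 3 (2001), 233--264.
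\bibitem{ads} S. N. Antontsev, J. I. D\'{\i}az, S. Shmarev, \emph{Energy Methods for Free Boundary Problems}. Birkh\"auser, Boston, 2002.
\bibitem{at} S. N. Armstrong, M. Trokhimtchouk, Long-time asymptotics for fully nonlinear homogeneous parabolic equations. \emph{Calc. Var. Partial Differential Equations} 38 (2010), 521--540.
\bibitem{bs} G. I. Barenblatt, G. I. Sivashinskii, Self-similar solutions of the second kind in nonlinear filtration. \emph{Prikl. Mat. Mekh.} 33 (1969), 861--870.
\bibitem{bg} L. Boccardo, T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.} 87 (1989), 149--169.
\bibitem{dgkz} B. Detmann, C. Gavioli, P. Krej\v c\'{\i}, Y. Zhang, Analytic description of the moving moisture front in soils. arXiv:2601.13833 (2026).
\bibitem{gk} C. Gavioli, P. Krej\v c\'{\i}, Diffusion in porous media with hysteresis and bounded speed of propagation. arXiv:2410.06622 (2024).
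\bibitem{giusti} E. Giusti, \emph{Direct Methods in the Calculus of Variations}. World Scientific, 2003.
\bibitem{hilp} M. Hilpert, On uniqueness for evolution problems with hysteresis. In: \emph{Mathematical Models for Phase Change Problems}, Birkh\"auser, Basel, 1989, 377--388.
\bibitem{hv} J. Hulshof, J. L. V\'azquez, Self-similar solutions of the second kind for the modified porous medium equation. \emph{European J. Appl. Math.} 5 (1994), 391--403.
\bibitem{kpv} S. Kamin, L. A. Peletier, J. L. V\'azquez, On the Barenblatt equation of elasto-plastic filtration. \emph{Indiana Univ. Math. J.} 40 (1991), 1333--1362.
\bibitem{book} P. Krej\v c\'{\i}, \emph{Hysteresis, Convexity and Dissipation in Hyperbolic Equations}. Gakk\=otosho, Tokyo, 1996.
\bibitem{ls} T. D. Little, R. E. Showalter, Semilinear parabolic equations with Preisach hysteresis. \emph{Differential Integral Equations} 7 (1994), 1021--1040.
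\bibitem{vazquez} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}. Oxford University Press, 2007.
\bibitem{vis} A. Visintin, \emph{Differential Models of Hysteresis}. Springer, Berlin, 1994.
\bibitem{widman} K.-O. Widman, H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.} 5 (1971), 299--308.
\end{thebibliography}

\end{document}
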